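\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{property}{Property}[section]
\newtheorem{claim}{Claim}

\newenvironment{proof}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill $\Box$\end{trivlist}}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A sharp 3G inequality for arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
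\maketitle

\begin{abstract}
We find the best constants in the 3G inequality in the plane. If $G$ is the Green function of any subdomain of a bounded simply connected domain $D$, we show that $G(x,z)G(z,y)/G(x,y)$ exceeds the larger of $G_D(x,z)$ and $G_D(y,z)$ by at most $1/\pi$. This gives a sharp, conformally invariant form of a theorem of Bass and Burdzy. The same inequality holds for divergence form operators with a non-negative potential and measurable coefficients of determinant at least $1$, whatever their ellipticity ratio. As a consequence, we prove the conditional gauge theorem for uniformly elliptic divergence form operators in every bounded planar domain.
\end{abstract}

\section{Introduction}

This paper concerns estimates for planar Green functions which do not depend on the regularity or the connectivity of the domain. Let $\Om\subset\R^2$ be a bounded domain, and let $D$ be any bounded simply connected domain containing it. We consider the operator
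\begin{align*}
\cL = -\dv\left(A(x)\nabla\right),
\end{align*}
where $A(x)$ is a real, symmetric, measurable matrix on $\R^2$ with
\begin{align}\label{eqn:elliptic}
\Lambda^{-1}I\leq A(x)\leq \Lambda I, \qquad \det A(x)\geq 1
\end{align}
for some $\Lambda\geq1$. The second condition is a normalisation, since it can be achieved by multiplying $A$ by a constant. Given a bounded measurable potential $V\geq0$, we write $G$ for the Dirichlet Green function of $\cL+V$ in $\Om$, so that
\begin{align*}
\left\{\begin{array}{rll}
(\cL+V)G(\cdot,y) & =\delta_y & \text{in }\Om\\
G(\cdot,y) & =0 & \text{on }\pa\Om
\end{array}\right.
\end{align*}
in the weak sense. We write $G_D$ for the Green function of $\cL$ in $D$, with no potential. The quantity that we want to bound is the following.

\begin{defn}\label{defn:Q}
For distinct points $x,y,z\in\Om$, the 3G quotient is
\begin{align*}
Q(x,y;z)=\frac{G(x,z)G(z,y)}{G(x,y)}.
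\end{align*}
\end{defn}

The quotient is the rate at which $\log G(x,y)$ decreases when potential is added at $z$. It is also the occupation density at $z$ of the diffusion conditioned to travel from $x$ to $y$. Bounds on $Q$, known as 3G inequalities, are therefore the basic tool for comparing the Green functions of different Schr\"odinger operators (see \cite{CZ}). Unlike $G$, the quotient is not monotone in $\Om$ or $V$, and the denominator can be arbitrarily small while the three points stay a fixed distance apart. In three and higher dimensions the 3G inequality fails for some bounded domains \cite{AL}. In the plane it always holds.

\begin{thm}[Bass-Burdzy \cite{BB}]\label{thm:BB}
Let $\cL=-\Delta$ and $V=0$. For every bounded domain $\Om\subset\R^2$ there is a constant $C$ such that
\begin{align*}
Q(x,y;z)\leq C\left(1+\log^+\frac1{|x-z|}+\log^+\frac{1}{|y-z|}\right).
\end{align*}
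\end{thm}

Bass and Burdzy prove this using loops made by Brownian motion. Hansen \cite{Ha} later obtained a more precise form from estimates on harmonic measure. Two questions remain: what the best constants are, and how they depend on the operator. Our main theorem answers both.

\begin{thm}\label{thm:3G}
Let $\Om\subset D$, $A$ and $V$ be as above. Then, for all distinct $x,y,z\in\Om$,
\begin{align}\label{eqn:3G}
Q(x,y;z)\leq \frac1\pi+\max\left\{G_D(x,z),\,G_D(y,z)\right\}.
\end{align}
Conversely, if $Q\leq c_0+c_1\max\{G_D(x,z),G_D(y,z)\}$ holds for the Laplacian with $\Om=D$ the unit disc, then $c_0\geq1/\pi$ and $c_1\geq1$.
\end{thm}

The proof is given in Section \ref{sec:3G}. The right hand side of \eqref{eqn:3G} does not involve $\Om$ or $V$, and its two constants do not involve $\Lambda$. For the Laplacian we may take $D$ to be the disc of radius $\diam\Om$ centred at $z$, and then Theorem \ref{thm:BB} takes the explicit form
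\begin{align*}
Q(x,y;z)\leq\frac1\pi+\frac1{2\pi}\log\frac{\diam\Om}{\min\{|x-z|,|y-z|\}}.
\end{align*}
The constant $1/\pi$ can be seen by separating variables in the strip $\{(\xi,\eta):|\eta|<\pi/2\}$. For points far apart, the Green function of the strip is asymptotic to its first Fourier mode $\tfrac1\pi e^{-|\xi-\xi'|}\cos\eta\cos\eta'$. So, as $x$ and $y$ tend to opposite ends, the quotient at $z=(\xi,\eta)$ tends to
\begin{align}\label{eqn:strip}
\frac1\pi\cos^2\eta.
\end{align}
Theorem \ref{thm:3G} says that the maximum of this profile cannot be raised by removing a closed set, by adding absorption, or by increasing the conductivity.

Our second result applies Theorem \ref{thm:3G} to potentials of either sign. Take $V=0$, and let $X_t$ be the diffusion with generator $-\cL$, killed on leaving $\Om$. We write $\mathbb{E}_x^y$ for the expectation under its Doob transform by $G(\cdot,y)$, started at $x$, and $\zeta$ for the lifetime. A Borel function $W$ on $\Om$ is in the Kato class if
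\begin{align*}
\lim_{r\to0}\,\sup_{x\in\R^2}\int_{\Om\cap\{|z-x|<r\}}|W(z)|\log\frac1{|z-x|}\ud z=0.
\end{align*}
For such a function and for $x\neq y$, we set
\begin{align*}
F(x,y)=\mathbb{E}_x^y\exp\int_0^\zeta W(X_t)\ud t,\qquad
\kappa(W)=\frac1\pi\int_\Om|W|+2\sup_{x\in\Om}\int_\Om G_D(x,z)|W(z)|\ud z.
\end{align*}
The function $F$ is called the conditional gauge. When it is finite, it is the ratio of the Green functions of $\cL-W$ and $\cL$. In Section \ref{sec:gauge} we prove the following.

\begin{thm}\label{thm:gauge}
Let $\Om$ be any bounded planar domain, let $A$ satisfy \eqref{eqn:elliptic}, and let $W$ be in the Kato class. Then $\kappa(W)<\infty$, and $F$ is either identically infinite or bounded. Moreover, $F\geq e^{-\kappa(W^-)}$, and if $\kappa(W^+)<1$, then $F\leq(1-\kappa(W^+))^{-1}$.
\end{thm}

We next describe some of the earlier work on these problems. Cranston and McConnell \cite{CM} showed that the expected lifetime of conditioned Brownian motion in any planar domain is at most a constant times the area. Cranston, Fabes and Zhao \cite{CFZ} proved the 3G inequality and the conditional gauge theorem for divergence form operators in Lipschitz domains. For the Laplacian in the plane, McConnell \cite{Mc} proved the conformally invariant estimate $G(x,z)h(z)/h(x)\leq cG(x,z)+c$ for positive harmonic functions $h$. His constant is absolute for simply connected domains, but in general depends on the domain. For the Laplacian, the dichotomy in Theorem \ref{thm:gauge} is due to Bass and Burdzy \cite{BB}. Our deduction of Theorem \ref{thm:gauge} from Theorem \ref{thm:3G} follows the usual lines (compare \cite{CFZ}, \cite{CZ}), and the new input is the 3G inequality itself.

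The proof of Theorem \ref{thm:3G} draws on several known techniques. We use a stream function as a coordinate, as in the von Mises transformation, and we exclude critical points by a nodal line argument of the kind in \cite{AM}. We then compare integrals over intervals with those of a symmetric model, which is the idea behind Baernstein's star function \cite{Ba} and the Steiner symmetrisation results of \cite{ADLT}. We carry out the comparison by a maximum principle for a function of two points (see \cite{And} for a survey of such arguments). Finally, we write a Dirichlet integral in terms of a boundary kernel, as in the Douglas-Na\"im formula \cite{Do}.

One may also ask for the best constant in the Cranston-McConnell inequality, which concerns the integral of $Q$ over $z$. For simply connected domains, Griffin, McConnell and Verchota \cite{GMV} found the sharp bound on the lifetime, which is $|\Om|/2\pi$ in our normalisation. This corresponds to the mean of \eqref{eqn:strip} rather than its maximum. Our pointwise estimate does not decide whether their bound holds for multiply connected domains.

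The paper is organised as follows. In Section \ref{sec:plan} we describe the plan of the proof of Theorem \ref{thm:3G}, list the standard facts that it uses, and introduce the comparison function. In Section \ref{sec:3G} we prove the theorem, first for two poles on the boundary of a Jordan domain and then in general. Section \ref{sec:gauge} contains the proof of Theorem \ref{thm:gauge}.

\section{Plan and ingredients of the proof of Theorem \ref{thm:3G}}\label{sec:plan}

In a Lipschitz domain, one proves a 3G inequality by using the Harnack and boundary Harnack inequalities to move the three points to convenient positions. There are two obstacles to doing this here. The boundary Harnack inequality is not available in a general domain, and each use of the interior Harnack inequality loses a factor depending on $\Lambda$.

Instead, we replace $D\setminus\Om$ by a large potential, and look for an argument which uses only the sign of the potential. Suppose first that the poles $x$ and $y$ are on the boundary of a Jordan domain. Then $Q$ is the product of two positive solutions $g$ and $h$. We use the ratio $h/g$ and its stream function to map the domain onto a strip. In these coordinates $Q^{-1/2}$ satisfies a differential inequality in which $V$ does not appear, and $A$ appears only through its determinant. A maximum principle then compares it with the separated solution \eqref{eqn:strip} and gives $Q\leq1/\pi$ (Proposition \ref{prop:boundary}). To treat interior poles, we apply this bound in a Jordan domain $B$ which contains $z$ but not $x$ or $y$. An energy argument shows that the only extra term comes from paths which leave $B$ and return to $z$ (Proposition \ref{prop:interior}).

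We now list the facts that we need. The constants in them are used only qualitatively.

\begin{property}[Green functions, \cite{LSW}, \cite{CL}, Chapter 8 of \cite{GT}]\label{prop:Green}
The function $G$ is symmetric and positive. It is continuous off the diagonal and tends to $+\infty$ at the diagonal of $\Om\times\Om$. It increases with $\Om$, decreases as $V$ increases, and satisfies
\begin{align}\label{eqn:log}
G(x,y)\leq C\left(1+\log^+\frac1{|x-y|}\right),
\end{align}
where $C$ depends only on $\Lambda$ and $\diam\Om$. For bounded $f$, the function $\int G(\cdot,y)f(y)\ud y$ is the solution of $(\cL+V)u=f$ in $H^1_0(\Om)$.
\end{property}

\begin{property}[Approximation]\label{prop:approx}
Let $G_j$ be the Green function of $-\dv(A_j\nabla)+V_j$ in a domain $U_j\subset D$. Assume that the $A_j$ satisfy \eqref{eqn:elliptic} with the same $\Lambda$, that the bounded potentials $V_j\geq0$ are uniformly bounded on $\Om$, and that each compact subset of $\Om$ lies in $U_j$ for large $j$. If $\int G_j(\cdot,y)f(y)\ud y$ converges weakly in $L^2(\Om)$ to $\int G(\cdot,y)f(y)\ud y$ for every $f\in C_c^\infty(\Om)$, then $G_j(x,y)\to G(x,y)$ for all distinct $x,y\in\Om$.
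\end{property}

\begin{proof}{Property \ref{prop:approx}}
By \eqref{eqn:log} and the interior H\"older estimate in each variable, the $G_j$ are bounded and equicontinuous on compact subsets of $\Om\times\Om$ which avoid the diagonal. The hypothesis identifies every subsequential limit with $G$.
\end{proof}

For the next two properties, $A$ and $V$ are smooth, and $B$ is a Jordan domain with smooth boundary and outer unit normal $\nu$. We write $G_B$ for the Green function of $\cL+V$ in $B$, and $\pa_n=-A\nu\cdot\nabla$ for the inward conormal derivative.

\begin{defn}\label{defn:kernels}
For $w\in B$ and distinct $p,q\in\pa B$, the Poisson kernel and the boundary kernel are
\begin{align*}
P(w,p)=\left(\pa_nG_B(w,\cdot)\right)(p),\qquad N(p,q)=\left(\pa_nP(\cdot,p)\right)(q).
\end{align*}
\end{defn}

\begin{property}[Poisson kernel]\label{prop:Poisson}
The solution of $(\cL+V)u=0$ in $B$ with continuous boundary values $\vphi$ is $\int_{\pa B}P(\cdot,p)\vphi(p)\ud s(p)$. The kernel $P(w,p)$ extends smoothly to all $(w,p)\in\bar B\times\pa B$ with $w\neq p$, and
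\begin{align*}
C^{-1}\frac{\dist(w,\pa B)}{|w-p|^2}\leq P(w,p)\leq C\frac{\dist(w,\pa B)}{|w-p|^2}
\end{align*}
for a constant $C$ depending on $A$, $V$ and $B$. In particular, $N(p,q)>0$.
\end{property}

The smoothness follows from boundary regularity. The two bounds hold because $G_B$ is comparable to the Green function of the Laplacian in $B$ (see \cite{An}).

\begin{property}[Nodal lines, \cite{HW}]\label{prop:nodal}
Suppose that $(\cL+V)u=0$ in $B$, that $u$ is not identically zero, and that $u$ and $\nabla u$ vanish at $w\in B$. Then the zero set of $u$ divides a neighbourhood of $w$ into an even number of sectors, at least four, in which the sign of $u$ alternates.
\end{property}

Finally, we define the comparison function. For the Laplacian in the strip, let $\rho=\sqrt{m/\pi}\cos\eta$, so that $\rho^2$ is $m$ times the profile \eqref{eqn:strip}. The measure $2\rho^2\ud\eta$ on a cross-section has total mass $m$. We record the integral of $1/\rho$ over $|\eta|\leq\theta$ with respect to this measure, as a function of the mass of that interval.

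\begin{defn}\label{defn:Psi}
For $m>0$, the function $\Psi_m$ on $[0,m)$ is given parametrically by
\begin{align*}
s=\frac{2m}{\pi}\left(\theta+\sin\theta\cos\theta\right),\qquad \Psi_m(s)=4\sqrt{\frac m\pi}\sin\theta,\qquad 0\leq\theta<\frac\pi2.
\end{align*}
\end{defn}

\begin{property}[The model profile]\label{prop:Psi}
The function $\Psi_m$ is smooth, increasing and convex on $[0,m)$, and
\begin{align*}
\Psi_m(0)=0,\qquad \Psi_m'(0)=\sqrt{\frac\pi m},\qquad \frac{16\,\Psi_m''}{(\Psi_m')^4}=\Psi_m.
\end{align*}
\end{property}

\begin{proof}{Property \ref{prop:Psi}}
Since $\ud s/\ud\theta=(4m/\pi)\cos^2\theta$, we have
\begin{align*}
\Psi_m'=\left(\frac\pi m\right)^{1/2}\frac1{\cos\theta},\qquad \Psi_m''=\frac14\left(\frac\pi m\right)^{3/2}\frac{\sin\theta}{\cos^4\theta},
\end{align*}
and all of the statements follow.
\end{proof}

\section{Estimates on the 3G quotient}\label{sec:3G}

We now prove Theorem \ref{thm:3G}. The two steps from Section \ref{sec:plan} are contained in the following propositions, in which the coefficients and the boundaries are smooth. The first is the case of boundary poles.

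\begin{prop}\label{prop:boundary}
Let $A$ and $V\geq0$ be smooth, with $A$ satisfying \eqref{eqn:elliptic}, and let $B$ be a smooth Jordan domain. Then, for all $z\in B$ and all distinct $p,q\in\pa B$,
\begin{align*}
P(z,p)P(z,q)\leq\frac1\pi N(p,q).
\end{align*}
\end{prop}

The second passes from boundary poles to poles outside of $B$, with no loss in the constant.

\begin{prop}\label{prop:interior}
Let $A$ and $V$ be as in Proposition \ref{prop:boundary}, let $\Om$ be a smooth bounded domain, and let $B$ be a smooth Jordan domain with $\bar B\subset\Om$. Then, for all $z\in B$ and all distinct $x,y\in\Om\setminus\bar B$,
\begin{align*}
Q(x,y;z)\leq\frac1\pi+\max_{\pa B}G(\cdot,z).
\end{align*}
\end{prop}

These are proved in Sections \ref{subsec:boundary} and \ref{subsec:interior}. We first show how they give the theorem.

\begin{proof}{Theorem \ref{thm:3G}}
Suppose to begin with that $A$ and $V$ are smooth, and that $\Om=D$ is a smooth Jordan domain. Let $r>\max\{G_D(x,z),G_D(y,z)\}$ be a regular value of $G_D(\cdot,z)$, and set
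\begin{align*}
B=\{w\in D:G_D(w,z)>r\}.
\end{align*}
This set contains $z$ and has smooth boundary, and its closure lies in $D\setminus\{x,y\}$. It is connected, since by the maximum principle each component contains $z$. It is also simply connected: a Jordan curve in $B$ encloses a region in $D$, and the supersolution $G_D(\cdot,z)$ exceeds $r$ in this region by the minimum principle. Since $G\leq G_D$, Proposition \ref{prop:interior} gives $Q(x,y;z)\leq 1/\pi+r$. By Sard's theorem we can let $r$ decrease to $\max\{G_D(x,z),G_D(y,z)\}$, and this proves \eqref{eqn:3G} in the smooth case.

We remove the extra assumptions by three applications of Property \ref{prop:approx}. In each of them we fix $f\in C_c^\infty(\Om)$, and let $u_j$ be the solution of the $j$-th problem with right hand side $f$, extended by zero. The $u_j$ are bounded in $H^1_0(D)$. It is therefore enough to check that every weak limit lies in $H_0^1(\Om)$ and solves $(\cL+V)u=f$ in $\Om$.

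First, keep $\Om=D$ smooth, and let $A$ and $V$ be measurable. Extend $V$ by zero, and let $A_j$, $V_j$ be mollifications. The function $\sqrt{\det}$ is concave on positive $2\times2$ matrices, and so the $A_j$ satisfy \eqref{eqn:elliptic}. The coefficients converge boundedly and almost everywhere, which allows us to pass to the limit in the weak form of the equation. The same applies with no potential, so that $G_D$ is also the limit of its approximations. Thus \eqref{eqn:3G} holds in this case.

Next, let $D$ be a smooth Jordan domain, and let $\Om$ be a smooth domain with $\bar\Om\subset D$. We apply the previous case in $D$, with the potential $V_j$ equal to $V$ in $\Om$ and to $j$ in $D\setminus\Om$. Testing the equation against $u_j$ shows that $j\int_{D\setminus\Om}u_j^2$ is bounded. A weak limit therefore vanishes almost everywhere outside of $\Om$, and so belongs to $H^1_0(\Om)$ because $\pa\Om$ is smooth. It solves the equation in $\Om$, since each $u_j$ does. The right hand side of \eqref{eqn:3G} is independent of $j$, and so the inequality passes to the limit.

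In the general case, exhaust $\Om$ by an increasing sequence of smooth domains $\Om_j$ with $\bar\Om_j\subset\Om$. By taking images of discs under the Riemann map of $D$, we find smooth Jordan domains $D_j$ with $\bar\Om_j\subset D_j\subset D$. Here $u_j\in H_0^1(\Om)$ solves the equation in $\Om_j$, and so Property \ref{prop:approx} applies once more. Since $G_{D_j}\leq G_D$, this proves \eqref{eqn:3G}.

For the converse, take $z=0$ and $x=-y=(e^{-\ell},0)$ in the unit disc. Then
\begin{align*}
G(x,z)=G(y,z)=\frac{\ell}{2\pi},\qquad G(x,y)=\frac{\log\cosh\ell}{2\pi},\qquad Q(x,y;z)=\frac{\ell^2}{2\pi\log\cosh\ell}.
\end{align*}
Letting $\ell\to0$ gives $c_0\geq1/\pi$, and letting $\ell\to\infty$ gives $c_1\geq1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boundary}}\label{subsec:boundary}

Fix $p$ and $q$, write $B'=\bar B\setminus\{p,q\}$, and set
\begin{align*}
g=\frac{P(\cdot,p)}{N(p,q)},\qquad h=P(\cdot,q),\qquad \rho=\sqrt{gh},\qquad \xi=\frac12\log\frac hg.
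\end{align*}
We have to show that $\rho^2\leq1/\pi$. By Property \ref{prop:Poisson}, each of $g$ and $h$ is the product of a defining function for $B$ and a function which is smooth and positive on $B'$. Hence $\rho$ and $\xi$ are smooth on $B'$, and $\rho$ vanishes on the two arcs of $\pa B\setminus\{p,q\}$. Moreover,
\begin{align}\label{eqn:proper}
\left|\xi(w)-\log\frac{|w-p|}{|w-q|}\right|\leq C,
\end{align}
so that the sets $\{w\in B':|\xi(w)|\leq T\}$ are compact. We substitute $h=\rho e^{\xi}$ and $g=\rho e^{-\xi}$ into the equation $(\cL+V)u=0$, cancel the exponentials, and take the difference and the sum. This gives
\begin{align}\label{eqn:system}
\dv\left(\rho^2A\nabla\xi\right)=0,\qquad \dv(A\nabla\rho)+\rho\,A\nabla\xi\cdot\nabla\xi=V\rho\geq0.
\end{align}
By the first equation, the vector field
\begin{align*}
J=A(g\nabla h-h\nabla g)=2\rho^2A\nabla\xi
\end{align*}
is divergence free. As $B$ is simply connected, there is a smooth function $\sigma$ on $B'$ with $\nabla\sigma=J^\perp=(-J_2,J_1)$. Since $J$ vanishes on the two boundary arcs, $\sigma$ is constant on each of them. We will use $\xi$ and $\sigma$ as coordinates.

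\begin{claim}\label{claim:coords}
After adding a constant to $\sigma$, the map $\Phi=(\xi,\sigma)$ is a diffeomorphism from $B$ onto the strip $S=\R\times(0,1)$.
\end{claim}

We postpone the proof of the claim, and use it to prove the proposition. Write $E=A\nabla\xi\cdot\nabla\xi$. The Jacobian of $\Phi$ is $J\cdot\nabla\xi=2\rho^2E$. From the identity $AJ^\perp\cdot J^\perp=(\det A)\,A^{-1}J\cdot J$, we also have
\begin{align*}
A\nabla\xi\cdot\nabla\sigma=0,\qquad A\nabla\sigma\cdot\nabla\sigma=4(\det A)\rho^4E.
\end{align*}
We integrate the inequality in \eqref{eqn:system} against a non-negative $\vphi\in C_c^\infty(B)$ and change variables. The factor $E$ cancels, leaving
\begin{align*}
\int_S\left(\frac{\pa_\xi\rho\,\pa_\xi\vphi}{\rho^2}+4(\det A)\rho^2\,\pa_\sigma\rho\,\pa_\sigma\vphi\right)\ud\xi\ud\sigma\leq\int_S\frac\vphi\rho\ud\xi\ud\sigma.
\end{align*}
In other words, the smooth positive function $\beta=1/\rho$ satisfies
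\begin{align}\label{eqn:beta}
\beta\geq\pa_\xi^2\beta+4\,\pa_\sigma\left((\det A)\,\beta^{-4}\,\pa_\sigma\beta\right)\qquad\text{in }S.
\end{align}
We have no control on the derivatives of $\det A$, and so we will only use \eqref{eqn:beta} after integrating it in $\sigma$. Fix $m>1$ and $\eps>0$, and write $\Psi=\Psi_m$. For $\xi\in\R$ and $0<\sigma_1\leq\sigma_2<1$, define
\begin{align*}
Z(\xi,\sigma_1,\sigma_2)=\int_{\sigma_1}^{\sigma_2}\beta(\xi,\sigma)\ud\sigma-\Psi(\sigma_2-\sigma_1)+\eps\cosh\xi.
\end{align*}

\begin{claim}\label{claim:Z}
The function $Z$ is non-negative.
\end{claim}

\begin{proof}{Claim \ref{claim:Z}}
Suppose that $\inf Z<0$. We first check that the infimum is attained. Since $Z\geq\eps\cosh\xi-\Psi(1)$, there is a $T$ such that $Z$ is negative only when $|\xi|\leq T$. As $m>1$, the number $M=\Psi'(1)$ is finite, and $0\leq\Psi'\leq M$ on $[0,1]$. The set where $|\xi|\leq T$ and $\rho\geq1/M$ is a compact subset of $B$. Hence there is a $\delta>0$ such that $\beta>M$ whenever $|\xi|\leq T$ and $\sigma\notin[\delta,1-\delta]$. It follows that if $Z<0$, then $[\sigma_1,\sigma_2]$ meets $[\delta,1-\delta]$, and that replacing $[\sigma_1,\sigma_2]$ by the intersection does not increase $Z$. By compactness, $Z$ attains a negative minimum at some point $(\xi,\sigma_1,\sigma_2)$. Here $\sigma_1<\sigma_2$, because $Z>0$ when $\sigma_1=\sigma_2$.

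At this point the gradient of $Z$ vanishes and its Hessian is non-negative. In what follows, $\Psi$ and its derivatives are evaluated at $\sigma_2-\sigma_1$. The first derivatives in $\sigma_1$ and $\sigma_2$ give
\begin{align}\label{eqn:first}
\beta(\xi,\sigma_1)=\beta(\xi,\sigma_2)=\Psi'.
\end{align}
Set $b_1=-\pa_\sigma\beta(\xi,\sigma_1)$ and $b_2=\pa_\sigma\beta(\xi,\sigma_2)$. The inequalities $\pa_{\sigma_1}^2Z\geq0$, $\pa_{\sigma_2}^2Z\geq0$ and $(\pa_{\sigma_2}-\pa_{\sigma_1})^2Z\geq0$ give
\begin{align}\label{eqn:second}
b_1\geq\Psi''\geq0,\qquad b_2\geq\Psi''\geq0,\qquad b_1+b_2\geq4\Psi''.
\end{align}
Also, $\pa_\xi^2Z\geq0$ gives
\begin{align}\label{eqn:third}
\int_{\sigma_1}^{\sigma_2}\pa_\xi^2\beta(\xi,\sigma)\ud\sigma\geq-\eps\cosh\xi.
\end{align}
Let $d_1,d_2\geq1$ be the values of $\det A$ at $(\xi,\sigma_1)$ and $(\xi,\sigma_2)$. Integrating \eqref{eqn:beta} from $\sigma_1$ to $\sigma_2$, and using \eqref{eqn:first}, \eqref{eqn:second} and \eqref{eqn:third}, we obtain
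\begin{align*}
\int_{\sigma_1}^{\sigma_2}\beta(\xi,\sigma)\ud\sigma+\eps\cosh\xi\geq\frac{4(d_1b_1+d_2b_2)}{(\Psi')^4}\geq\frac{16\,\Psi''}{(\Psi')^4}.
\end{align*}
By Property \ref{prop:Psi}, the right hand side equals $\Psi$. Thus $Z\geq0$ at its minimum, which is a contradiction.
\end{proof}

We now let $\eps\to0$ in Claim \ref{claim:Z}, divide by $\sigma_2-\sigma_1$, and let $\sigma_2\to\sigma_1$. This shows that $\beta\geq\Psi_m'(0)=\sqrt{\pi/m}$ throughout $S$. Letting $m\to1$ gives $\rho^2\leq1/\pi$, as required. It remains to justify the change of coordinates.

\begin{proof}{Claim \ref{claim:coords}}
We first show that the two boundary values of $\sigma$ differ by $1$. Let $\chi$ be a smooth function, equal to $1$ near $q$ and to $0$ near $p$. Then $\chi g$ is smooth on $\bar B$ and vanishes on $\pa B$. Therefore $\chi g=\int_BG_B(\cdot,w)f(w)\ud w$, where
\begin{align*}
f=(\cL+V)(\chi g)=-\dv(gA\nabla\chi)-A\nabla g\cdot\nabla\chi
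\end{align*}
vanishes near $p$ and $q$. We take the conormal derivative at $q$, where $\pa_ng(q)=1$ by the definition of $g$. After an integration by parts and an application of Stokes' theorem, we find that
\begin{align*}
1=\int_Bhf=\int_BJ\cdot\nabla\chi=\int_B\ud\chi\wedge\ud\sigma=-\int_{\pa B}\sigma\ud\chi.
\end{align*}
Up to sign, the last integral is the difference of the two boundary values. We may therefore take these values to be $0$ and $1$.

Next, we show that $\nabla\xi\neq0$ in $B$. For $t\in\R$, the function $u_t=h-e^{2t}g$ solves $(\cL+V)u_t=0$ and has the same sign as $\xi-t$ in $B$. Let $U$ be a component of $\{w\in B:\xi(w)>t\}$. By \eqref{eqn:proper}, $p\notin\bar U$. If also $q\notin\bar U$, then $u_t$ is continuous on $\bar U$, positive in $U$ and zero on $\pa U$, contrary to the maximum principle. So every component accumulates at $q$. Since $\xi>t$ in a connected neighbourhood of $q$ in $B$, there is only one component. In the same way, $\{w\in B:\xi(w)<t\}$ is connected.

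Suppose now that $\nabla\xi(w)=0$ at some $w\in B$, and let $t=\xi(w)$. Then $u_t$ and $\nabla u_t$ vanish at $w$, and Property \ref{prop:nodal} gives four consecutive sectors at $w$ with signs $+,-,+,-$. Joining the two positive sectors within $\{\xi>t\}$ produces a Jordan curve through $w$, contained in $\{\xi\geq t\}$, which separates the two negative sectors. This contradicts the connectedness of $\{\xi<t\}$.

Thus the Jacobian of $\Phi$ is positive in $B$, and $\Phi$ is a local diffeomorphism there. By \eqref{eqn:proper}, $\Phi:B'\to\R^2$ is proper, and it maps the boundary arcs into the lines $\sigma=0$ and $\sigma=1$. The number of preimages is therefore finite and constant on each of the three components of the complement of these lines. It is zero on the two half-planes, since $\sigma$ is bounded on the compact set $\{w\in B':\xi(w)=0\}$. As $\Phi(B)$ is open, it follows that $\Phi(B)\subset S$. Hence $\Phi:B\to S$ is a proper local diffeomorphism, and so a covering map. Since $B$ is connected and $S$ is simply connected, it is a diffeomorphism.
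\end{proof}

\begin{rem}\label{rem:det}
The signs of $b_1$ and $b_2$ in \eqref{eqn:second} are what allow us to replace $\det A$ by $1$. This is the only place where the size of the coefficients affects the estimate, and it is the reason that $\Lambda$ is absent from the constants in \eqref{eqn:3G}.
\end{rem}

\subsection{Proof of Proposition \ref{prop:interior}}\label{subsec:interior}

For an open set $U\subset\Om$, we write
\begin{align*}
\cE_U(u,v)=\int_U A\nabla u\cdot\nabla v+Vuv.
\end{align*}
We first restate Proposition \ref{prop:boundary} as a bound on the interaction between the positive and negative parts of a function on $\pa B$.

\begin{claim}\label{claim:energy}
Let $\vphi$ be smooth on $\pa B$, and let $u_\pm$ solve $(\cL+V)u_\pm=0$ in $B$ with boundary values $\vphi^\pm=\max\{\pm\vphi,0\}$. Then, for every $z\in B$,
\begin{align*}
\cE_B(u_+,u_-)\leq-\pi\,u_+(z)u_-(z).
\end{align*}
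\end{claim}

\begin{proof}{Claim \ref{claim:energy}}
Let $\vphi_1,\vphi_2\geq0$ be smooth functions on $\pa B$ with disjoint supports, and let $u_1,u_2$ be the corresponding solutions. On the support of $\vphi_2$ we may differentiate the Poisson integral for $u_1$ under the integral sign. Green's formula and Proposition \ref{prop:boundary} then give
\begin{align*}
\cE_B(u_1,u_2)=-\int_{\pa B}\vphi_2\,\pa_nu_1\ud s
=-\int_{\pa B}\int_{\pa B}N(p,q)\vphi_1(p)\vphi_2(q)\ud s(p)\ud s(q)\leq-\pi\,u_1(z)u_2(z).
\end{align*}
We apply this with $\vphi_1=\chi_j(\vphi)$ and $\vphi_2=\chi_j(-\vphi)$, where $\chi_j$ is smooth, $\chi_j=0$ on $(-\infty,1/j]$, $0\leq\chi_j'\leq1$, and $\chi_j'=1$ on $[2/j,\infty)$. These functions converge to $\vphi^\pm$ uniformly and in $H^1(\pa B)$. The solutions therefore converge to $u_\pm$ uniformly and in $H^1(B)$, and the claim follows.
\end{proof}

Now fix $z\in B$ and $y\in\Om\setminus\bar B$. Extend $G_B(\cdot,z)$ by zero, and set
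\begin{align*}
R=G(\cdot,z)-G_B(\cdot,z).
\end{align*}
This function equals $G(\cdot,z)$ outside of $B$. Inside $B$ the singularities cancel, and $R$ is the solution of $(\cL+V)R=0$ with boundary values $G(\cdot,z)$. In particular,
\begin{align}\label{eqn:R}
0\leq R(z)\leq\max_{\pa B}G(\cdot,z).
\end{align}
We define
\begin{align*}
u=G(\cdot,y)-\tau R,\qquad\text{where }\tau=\frac{G(z,y)}{R(z)+1/\pi}.
\end{align*}
The constant $\tau$ has been chosen so that $u(z)=\tau/\pi$. We will show that $u\geq0$ outside of $B$.

Let $u_\pm$ be the solutions in $B$ from Claim \ref{claim:energy}, with $\vphi$ the restriction of $u$ to $\pa B$. Since $u$ solves the equation in $B$, we have $u=u_+-u_-$ there, and hence
\begin{align}\label{eqn:uplus}
u_+(z)\geq u(z)=\frac\tau\pi.
\end{align}
Let $v$ equal $u_-$ in $B$, and $\max\{-u,0\}$ in $\Om\setminus B$. Since $u$ tends to $+\infty$ at $y$, the function $v$ vanishes near $y$. It is non-negative, it belongs to $H^1_0(\Om)$, and it is smooth near $z$. We may therefore use it as a test function for each of the Green functions, to obtain
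\begin{align*}
\cE_\Om(G(\cdot,y),v)=v(y)=0,\qquad \cE_\Om(G(\cdot,z),v)=v(z).
\end{align*}
Also $\cE_B(G_B(\cdot,z),v)=0$, because $v$ solves the equation in $B$ and $G_B(\cdot,z)$ vanishes on $\pa B$. Together these give
\begin{align}\label{eqn:test1}
\cE_\Om(u,v)=-\tau v(z).
\end{align}
On the other hand, $u=u_+-v$ in $B$, while outside of $B$ we have $u=-v$ on the set where $v\neq0$. By Claim \ref{claim:energy} and \eqref{eqn:uplus}, it follows that
\begin{align}\label{eqn:test2}
\cE_\Om(u,v)=\cE_B(u_+,u_-)-\cE_\Om(v,v)\leq-\tau v(z)-\cE_\Om(v,v).
\end{align}
Comparing \eqref{eqn:test1} with \eqref{eqn:test2}, we see that $\cE_\Om(v,v)\leq0$, and so $v=0$. Thus $u(x)\geq0$ for all $x\in\Om\setminus\bar B$ with $x\neq y$. Since $R(x)=G(x,z)$, this says that
\begin{align*}
G(x,z)G(z,y)\leq\left(\frac1\pi+R(z)\right)G(x,y),
\end{align*}
and the proposition follows from \eqref{eqn:R}.

\section{The conditional gauge theorem}\label{sec:gauge}

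In this section $V=0$, and we prove Theorem \ref{thm:gauge}. For kernels $K_1,K_2$ and a function $f$, we write $K_1fK_2$ for the kernel $\int_\Om K_1(x,z)f(z)K_2(z,y)\ud z$. Bounding the maximum in \eqref{eqn:3G} by the sum and integrating gives
\begin{align}\label{eqn:kappa}
\mathbb{E}_x^y\int_0^\zeta|f(X_t)|\ud t=\frac{(G|f|G)(x,y)}{G(x,y)}\leq\kappa(f).
\end{align}
A function $f$ in the Kato class is integrable on $\Om$, and so $\kappa(f)<\infty$ by \eqref{eqn:log} applied to $G_D$. For such a function we set
\begin{align*}
G^f(x,y)=G(x,y)\,\mathbb{E}_x^y\exp\int_0^\zeta f(X_t)\ud t.
\end{align*}
If $f_1\geq0$ is also in the Kato class, then expanding the exponential of its integral and using the Markov property gives the usual perturbation series
\begin{align}\label{eqn:series}
G^{f+f_1}=\sum_{n\geq0}\left(G^ff_1\right)^nG^f.
\end{align}
By \eqref{eqn:kappa}, we have $(Gf^+)^nG\leq\kappa(f^+)^nG$. Jensen's inequality, and the series for $G^{f^+}\geq G^f$, therefore show that
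\begin{align}\label{eqn:small}
G^f\geq e^{-\kappa(f^-)}G,\qquad\text{and}\qquad G^f\leq\frac{G}{1-\kappa(f^+)}\quad\text{if }\kappa(f^+)<1.
\end{align}
With $f=W$, these are the two explicit bounds in the theorem. To obtain the dichotomy, we will split off a bounded, compactly supported part of $W^+$, and treat it with the following proposition.

\begin{prop}\label{prop:compact}
Let $W_1\geq0$ be bounded, with $\int W_1>0$, and supported in a compact set $K\subset\Om$. Set $\phi(x)=\int G(x,z)W_1(z)\ud z$. Then there is a constant $C$ such that
\begin{align*}
C^{-1}\phi(x)\leq(GW_1G)(x,w)\leq C\phi(x),\qquad \phi(x)\phi(y)\leq CG(x,y)
\end{align*}
for all $x,y\in\Om$ and $w\in K$.
\end{prop}

We prove this in Section \ref{subsec:compact}, after completing the proof of the theorem.

\begin{proof}{Theorem \ref{thm:gauge}}
Let $K_j$ be an exhaustion of $\Om$ by compact sets, and let $f_j=W^+-\min\{W^+,j\}\mathbf 1_{K_j}$. Then $0\leq f_j\leq|W|$, and $f_j\to0$ in $L^1(\Om)$. By \eqref{eqn:log} and the Kato condition, the part of $\int G_D(x,z)f_j(z)\ud z$ with $|z-x|<r$ tends to $0$ with $r$, uniformly in $x$ and $j$. For fixed $r$, the remaining part is at most a constant times $\int f_j$. Hence $\kappa(f_j)\to0$, and we can write
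\begin{align*}
W=W_1+W_2,\qquad \kappa(W_2^+)\leq\tfrac12,
\end{align*}
with $W_1\geq0$ bounded and compactly supported in $\Om$. By \eqref{eqn:small}, the kernel $H=G^{W_2}$ lies between two positive multiples of $G$. If $W_1=0$ almost everywhere, there is nothing more to prove. Otherwise, \eqref{eqn:series} gives
\begin{align*}
G^W=\sum_{n\geq0}T_n,\qquad T_n=(HW_1)^nH.
\end{align*}
By \eqref{eqn:kappa}, the terms with $n\leq3$ are bounded by a multiple of $G$. For $n\geq4$, we write
\begin{align*}
T_n=(HW_1H)\,W_1\,T_{n-4}\,W_1\,(HW_1H),\qquad s_n=\iint W_1(w)T_{n-4}(w,w')W_1(w')\ud w\ud w'.
\end{align*}
Proposition \ref{prop:compact} and the symmetry of $G$ show that
\begin{align*}
C^{-1}s_n\,\phi(x)\phi(y)\leq T_n(x,y)\leq Cs_n\,\phi(x)\phi(y),
\end{align*}
with $C$ independent of $n$, $x$ and $y$. If $F$ is finite at one pair of points, then since $\phi>0$ the lower bound gives $\sum s_n<\infty$. The upper bound and the last estimate in Proposition \ref{prop:compact} then give $G^W\leq CG$, and so $F$ is bounded.
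\end{proof}

\subsection{Proof of Proposition \ref{prop:compact}}\label{subsec:compact}

Choose a connected open set $U$ with $K\subset U$ and $\bar U\subset\Om$. By Property \ref{prop:Green}, there is a $c>0$ such that $G\geq c$ on $\bar U\times\bar U$. This gives the lower bound $(GW_1G)(x,w)\geq c\,\phi(x)$ for $w\in K$. Together with \eqref{eqn:kappa}, it also gives
\begin{align*}
c\,\phi(x)\phi(y)\leq(GW_1GW_1G)(x,y)\leq\kappa(W_1)^2G(x,y).
\end{align*}
For the upper bound on $GW_1G$, suppose first that $x\in U$. Then $\phi(x)\geq c\int W_1$, while $GW_1G$ is bounded by \eqref{eqn:log} and the Cauchy-Schwarz inequality. If $x\notin U$, then $G(x,\cdot)$ is a positive solution in $U$, and the Harnack inequality gives $\max_KG(x,\cdot)\leq C\phi(x)$, with $C$ independent of $x$. Hence $(GW_1G)(x,w)\leq C\phi(x)\phi(w)$. Since $\phi$ is bounded by \eqref{eqn:log}, this completes the proof.

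\end{document}
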